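\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ess}{\mathrm{ess}}

\begin{document}
\title{Optimal rates for spectral approximation in gaps}
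\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately Galerkin matrices can locate the eigenvalues and eigenvectors of a semi-bounded self-adjoint operator in a gap of its essential spectrum. A refinement of Strauss's filter brings the eigenvalue error below any prescribed multiple of the best approximation error $\eps_n$, and no method achieves $o(\eps_n)$ for every operator. We also obtain matching upper and lower bounds for each degree of spectral pollution. Under a uniform density condition, which we verify for standard trial spaces, the refined filter superconverges.

\vspace{4pt}\noindent\emph{Keywords:} Spectral pollution, Galerkin method, superconvergence, optimal convergence rate, trimmed mean.

\vspace{4pt}\noindent\emph{2020 Mathematics Subject Classification:} 47A58, 47A75, 65N25.
\end{abstract}

\maketitle

\section{Introduction}
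Let $A$ be a semi-bounded self-adjoint operator with $d$ eigenvalues in an interval $\Delta$ which avoids the essential spectrum. Let $\eps_n$ be the distance, in the form norm, from their eigenspace to the $n$th trial space $\cL_n$. Below the essential spectrum, the Galerkin method finds the eigenvectors with error $\cO(\eps_n)$ and the eigenvalues with the \emph{superconvergent} error $\cO(\eps_n^2)$. In a gap it may also produce spurious eigenvalues; see \cite{DP,LS,LeSe}. Strauss \cite[Theorem 4.3]{S} showed that these can be filtered out by compressing a fixed finite-rank projection to the Galerkin spectral subspace of $\Delta$. His theorem requires a suitable projection and a threshold which depends on the unknown eigenspace, and it gives convergence without a rate. Superconvergence is asserted in \cite{S}, but in the presence of pollution the evidence there is numerical. We remove the need to supply the projection and the threshold, we prove rates, and we show that no method based on the same matrices can improve on them. In particular, we settle the question of superconvergence: it is impossible in general, and it can be achieved in all three examples of \cite{S}.

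The known ways of obtaining rates in a gap use more information or more limits. Quadratic methods \cite{DP,LS,S3} require trial spaces in the operator domain and the inner products $\langle Au,Av\rangle$. The randomised extraction of Shao \cite{Sh}, for matrices, tests against vectors outside the trial space. The algorithms of \cite{BCHNS,CRH} converge in one limit when bounds on the off-diagonal decay of the matrix of $A$ are given. The supercell method has optimal rates \cite{CEM}, but is specific to perturbed periodic operators. Closest to our setting is the perturbation method of \cite{S2} and of Hinchcliffe and Strauss \cite{HS}, in which the Galerkin method is applied to $A+iP_k$ and $P_k$ projects onto a coarse trial space. It works on the form domain and has fast convergence rates. However, it is not self-adjoint, and it is analysed with $k$ fixed while the fine space grows, so that two limits are involved. For recent work on dissipative perturbations see \cite{CM}.

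Section 2 collects estimates for Galerkin spectral subspaces. In Section 3 we let the matrices select a coarse level $k_n\to\infty$, using only the number $d$, and we filter with $\cL_{k_n}$. Our main result is Theorem \ref{main}. For every operator and every admissible sequence of trial spaces, it gives an eigenvalue error which is eventually below any prescribed multiple of $\eps_n$. If a rate $\eps_n=\cO(\rho_n)$ is known, then our errors are
\begin{equation}\label{rates}
\cO(\rho_{k_n})\ \text{ for eigenvectors}\qquad\text{and}\qquad\cO(\rho_{k_n}\rho_n)\ \text{ for eigenvalues}.
\end{equation}
In Section 5 we prove that $o(\eps_n)$ is unattainable, and that both rates in \eqref{rates} are optimal for every $(\rho_n)$ and every growth rate of $(k_n)$. Section 6 gives a condition under which $n-k_n$ is bounded and $d$ need not be known. This yields superconvergence, and in Section 7 we apply it to Fourier and finite element discretisations.

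Several ideas are borrowed. The filter is due to Strauss, and the pairing of a coarse trial space with a fine one appears in \cite{HS,S}. In Section 4 we replace a Rayleigh quotient by a trimmed mean, a classical device of robust statistics; see \cite{LM}. The constructions of Section 5 are quantitative versions of the diagonal arguments in \cite{BCHNS}. The condition of Section 6 is modelled on the quasi-banded operators of \cite{MSS}.

\section{Galerkin spectral subspaces}

We work in the setting of \cite{S}. The operator $A$ is self-adjoint and bounded below in a Hilbert space $\cH$, and $\fa$ is its form. The interval $\Delta=[a,b]$ is disjoint from $\sigma_{\ess}(A)$, and $a,b\notin\sigma(A)$. The eigenvalues in $\Delta$, with multiplicity, are $\lambda_1\le\dots\le\lambda_d$. Their eigenvectors span $\cL(\Delta)$, and $E$ is the orthogonal projection onto this space. After a shift we may suppose that $A\ge1$ and $a>0$. Then $\|u\|_\fa=\fa[u,u]^{1/2}\ge\|u\|$ makes $\Dom(\fa)$ a Hilbert space $\cH_\fa$. For subspaces of $\cH$ put
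\[
\delta(\cL,\cM)=\sup_{u\in\cL,\ \|u\|=1}\dist(u,\cM),\qquad\hat\delta(\cL,\cM)=\max\{\delta(\cL,\cM),\delta(\cM,\cL)\}.
\]
A subscript $\fa$ means that the norm of $\cH_\fa$ is used. In either norm, the two one-sided gaps coincide for subspaces of the same finite dimension.

The trial spaces $\cL_n\subset\cH_\fa$ are finite-dimensional, not necessarily nested, and satisfy $\dist_\fa(u,\cL_n)\to0$ for each $u\in\cH_\fa$. Let $P_n$ and $R_n$ be the orthogonal projections onto $\cL_n$ in $\cH$ and in $\cH_\fa$, respectively. The restriction of $\fa$ to $\cL_n$ defines a self-adjoint operator $A_n$ with spectral measure $E_n$. We write $\cL_n(\Delta)$ for the range of $E_n(\Delta)$, and $Q_n=E_n(\Delta)P_n$. Note that
\begin{equation}\label{equiv}
\|v\|_\fa\le b^{1/2}\|v\|\qquad\forall v\in\cL_n(\Delta).
\end{equation}
The best approximation errors are
\[
\eps_n=\delta_\fa(\cL(\Delta),\cL_n)\to0\qquad\text{and}\qquad\eps_n(\lambda_j)=\delta_\fa(\ker(A-\lambda_j),\cL_n)\le\eps_n.
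\]
Constants may depend on $A$, $\Delta$ and the sequence of trial spaces, but not on $n$. Lemmas \ref{residual} and \ref{ritz} use standard Galerkin arguments; compare \cite{BO}.

\begin{lemma}\label{residual}
If $Au=\lambda u$, where $\lambda\in\Delta$ and $\|u\|=1$, then $\|u-R_nu\|_\fa\le\lambda^{1/2}\eps_n(\lambda)$ and
\[
\|(A_n-\lambda)R_nu\|\le\lambda^{3/2}\eps_n(\lambda),\qquad|\langle(A_n-\lambda)R_nu,R_nu\rangle|\le\lambda^2\eps_n(\lambda)^2.
\]
Moreover, $\|v-Q_nv\|_\fa\le C\eps_n\|v\|$ for all $v\in\cL(\Delta)$.
\end{lemma}
\begin{proof}
Put $e=u-R_nu$. The first estimate holds because $\|u\|_\fa=\lambda^{1/2}$. For $y\in\cL_n$ we have $\fa[R_nu,y]=\fa[u,y]=\lambda\langle u,y\rangle$, so $A_nR_nu=\lambda P_nu$. This, and the equation $Au=\lambda u$, give
\[
(A_n-\lambda)R_nu=\lambda P_ne,\qquad\langle(A_n-\lambda)R_nu,R_nu\rangle=\|e\|_\fa^2-\lambda\|e\|^2,
\]
and the next two estimates follow. Since $a<\lambda<b$, the supremum $K$ of $t^{1/2}/|t-\lambda|$ over $[1,\infty)\setminus\Delta$ is finite. By the spectral theorem for $A_n$ and \eqref{equiv},
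\[
\|u-Q_nu\|_\fa\le\|(I-Q_n)R_nu\|_\fa+\|(I-Q_n)e\|_\fa\le K\|(A_n-\lambda)R_nu\|+(1+b^{1/2})\|e\|_\fa.
\]
Expanding $v$ in eigenvectors proves the last assertion.
\end{proof}

Let $B=A^{-1}$ and $B_n=A_n^{-1}P_n$. Both are non-negative contractions on $\cH$. For $y\in\cL_n$ we have $\fa[B_nv,y]=\langle v,y\rangle=\fa[Bv,y]$. Hence $B_n=R_nB$ and
\begin{equation}\label{cea}
\|(B-B_n)v\|\le\dist_\fa(Bv,\cL_n)\qquad\forall v\in\cH.
\end{equation}
The strong convergence of $Q_n$ is the basis of \cite{S}. We shall also need it along moving vectors.

\begin{lemma}\label{strong}
Let $n_j\to\infty$, and let $(v_j)$ be a bounded sequence in $\cH$ such that $(B-B_{n_j})B^iv_j\to0$ for each integer $i\ge0$. Then $(Q_{n_j}-E)v_j\to0$. In particular, $Q_n\to E$ strongly.
\end{lemma}
\begin{proof}
The identity $B^l-B_n^l=\sum_{i<l}B_n^{l-1-i}(B-B_n)B^i$ shows that $(\varphi(B)-\varphi(B_{n_j}))v_j\to0$ for polynomials $\varphi$, and hence for all continuous $\varphi$. Let $\chi$ be the indicator function of $[1/b,1/a]$, so that $E=\chi(B)$ and $Q_n=\chi(B_n)$. The two jumps of $\chi$ lie outside $\sigma(B)$. There are therefore continuous functions $\varphi,\psi$ with $|\chi-\varphi|\le\psi$ everywhere and $\psi=0$ on $\sigma(B)$. Then $\varphi(B)=E$, $\psi(B)=0$ and
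\[
\|(Q_{n_j}-E)v_j\|\le\|\psi(B_{n_j})v_j\|+\|(\varphi(B_{n_j})-\varphi(B))v_j\|\to0.
\]
By \eqref{cea}, constant sequences satisfy the hypothesis.
\end{proof}

For a $d$-dimensional subspace $\cM_n\subset\cL_n(\Delta)$, let $\mu_{n,1}\le\dots\le\mu_{n,d}$ be the Galerkin eigenvalues of $A$ with respect to $\cM_n$. Let $z_{n,1},\dots,z_{n,d}$ be corresponding orthonormal eigenvectors.

\begin{lemma}\label{ritz}
If $\eta_n:=\hat\delta_\fa(\cM_n,\cL(\Delta))\to0$, then for $1\le j\le d$
\[
|\mu_{n,j}-\lambda_j|=\cO(\eta_n^2)\qquad\text{and}\qquad\dist\big(z_{n,j},\ker(A-\lambda_j)\big)=\cO(\eta_n).
\]
\end{lemma}
\begin{proof}
The projection $E$ is orthogonal in both $\cH$ and $\cH_\fa$. For $v\in\cM_n$ with $\|v\|=1$ we therefore have $\|v-Ev\|_\fa\le b^{1/2}\eta_n$ and, uniformly in $v$,
\[
\|Ev\|^2=1+\cO(\eta_n^2),\qquad\|Ev\|_\fa^2=\|v\|_\fa^2+\cO(\eta_n^2).
\]
For large $n$, then, $E$ is a bijection from $\cM_n$ to $\cL(\Delta)$ which changes Rayleigh quotients by $\cO(\eta_n^2)$. The min-max principle gives the first estimate.

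Let $Au=\lambda_iu$, where $\|u\|=1$ and $\lambda_i\ne\lambda_j$. Choose $v\in\cM_n$ with $\|u-v\|_\fa=\cO(\eta_n)$. Then
\[
(\lambda_i-\mu_{n,j})\langle u,z_{n,j}\rangle=\fa[u-v,z_{n,j}]-\mu_{n,j}\langle u-v,z_{n,j}\rangle=\cO(\eta_n).
\]
Thus $\langle u,z_{n,j}\rangle=\cO(\eta_n)$. Together with $\|(I-E)z_{n,j}\|=\cO(\eta_n)$, this gives the second estimate.
\end{proof}

\section{Approximation of $\cL(\Delta)$}

We first recall \cite[Theorem 4.3]{S}. Let $P$ be the orthogonal projection onto a fixed finite-dimensional space $\cL$ with $\delta(\cL(\Delta),\cL)<1$, and let $\gamma$ be the least positive eigenvalue of $EPE$. Then the spectral subspace of $Q_nPQ_n$ for $[\gamma/2,1]$ converges to $\cL(\Delta)$ in the gap $\hat\delta_\fa$, and its Galerkin eigenvalues converge to $\sigma(A)\cap\Delta$. This convergence can be arbitrarily slow even when $\eps_n=0$.

\begin{example}\label{slow}
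Let $e,f_1,g_1,f_2,g_2,\dots$ be an orthonormal basis. Let $Ae=2e$, and let $A$ act on each $\Span\{f_j,g_j\}$ as $\left(\begin{smallmatrix}3&2\\2&3\end{smallmatrix}\right)$. Then $\sigma(A)=\{1,2,5\}$. Take $\Delta=[3/2,4]$, and let $\cL_n$ be spanned by the basis vectors up to $f_n$. We have $\eps_n=0$ and $\cL_n(\Delta)=\Span\{e,f_n\}$. If $\cL$ is spanned by $e+\sum c_jf_j$, then the filter returns the vector $e+c_nf_n$ and the value $2+|c_n|^2/(1+|c_n|^2)$. For a suitable sparse $(c_j)\in\ell^2$, the error exceeds any given null sequence infinitely often.
\end{example}

We therefore let the reference space grow, as fast as the spurious eigenvectors allow. Let $\gamma_1(k,n)\ge\gamma_2(k,n)\ge\cdots$ be the eigenvalues of $Q_nP_k|_{\cL_n(\Delta)}$, followed by zeros. These are the squared cosines of the angles between $\cL_k$ and $\cL_n(\Delta)$. As $EP_kE$ has rank at most $d$,
\begin{equation}\label{weyl}
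\gamma_{d+1}(k,n)\le\|Q_nP_kQ_n-EP_kE\|\le2\|(Q_n-E)P_k\|.
\end{equation}

\begin{definition}\label{level}
The \emph{resolved level} is
\[
k_n=\max\{k\le n:\ \gamma_{d+1}(k,n)\le1/2\}.
\]
We let $\cM_n$ be spanned by orthonormal eigenvectors for the $d$ largest eigenvalues of $Q_nP_{k_n}|_{\cL_n(\Delta)}$.
\end{definition}

If there is no pollution, in the sense that $\dim\cL_n(\Delta)=d$, then $k_n=n$ and $\cM_n=\cL_n(\Delta)$. In general, $n-k_n$ measures how far the spurious eigenvectors reach into the coarser trial spaces.

\begin{theorem}\label{spaces}
Both $k_n$ and $\cM_n$ are defined for all large $n$, and $k_n\to\infty$. Furthermore,
\[
\hat\delta_\fa(\cM_n,\cL(\Delta))=\cO(\eps_{k_n}+\eps_n)\qquad\text{and}\qquad|\mu_{n,j}-\lambda_j|=\cO(\eps_{k_n}^2+\eps_n^2).
\]
\end{theorem}
\begin{proof}
For fixed $k$, the right side of \eqref{weyl} tends to zero by Lemma \ref{strong}, because $P_k$ has finite rank. So $k_n$ is eventually defined and tends to infinity. By Lemma \ref{residual}, $Q_n$ is eventually injective on $\cL(\Delta)$. Hence $\dim\cL_n(\Delta)\ge d$ and $\cM_n$ is defined.

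Let $F_n$ be the orthogonal projection onto $\cM_n$. Take $v\in\cL(\Delta)$ with $\|v\|_\fa=1$, and put $x=Q_nv$. On $\cL_n(\Delta)$, the operator $I-Q_nP_{k_n}$ is non-negative and commutes with $F_n$. It is at least $1/2$ on the orthogonal complement of $\cM_n$. Therefore
\[
\tfrac12\|x-F_nx\|^2\le\langle(I-Q_nP_{k_n})x,x\rangle=\|(I-P_{k_n})x\|^2\le(\eps_{k_n}+\|v-x\|)^2.
\]
Now Lemma \ref{residual} and \eqref{equiv} give
\[
\|v-F_nx\|_\fa\le C\eps_n+(2b)^{1/2}(\eps_{k_n}+C\eps_n).
\]
Since $\dim\cM_n=d$, the first estimate follows. The second follows from Lemma \ref{ritz}.
\end{proof}

\begin{remark}\label{needd}
It is enough to have integers $d_n$ which equal $d$ for large $n$. Any sequence of subspaces converging to $\cL(\Delta)$ supplies these, so Theorem \ref{spaces} applies whenever \cite[Theorem 4.3]{S} does.

Some such information is necessary, by an argument of the type used in \cite{BCHNS}. Suppose that a rule $d_n$, depending only on the leading $n\times n$ block of a matrix on $\ell^2(\mathbb N)$, is always eventually correct for $\Delta=[3/2,4]$. For $\operatorname{diag}(2,3,1,1,\dots)$ it gives $d_n=2$ at some $n\ge2$. Put a $3$ in diagonal position $n+1$, and couple it to the earlier $3$ by off-diagonal entries $2$. Continue the diagonal with $3,1,1,\dots$, and repeat. The limiting matrix has $d=1$, yet $d_n=2$ infinitely often.
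\end{remark}

\section{Approximation of $\sigma(A)\cap\Delta$}

A unit vector $z\in\cL_n$ defines a probability measure $\nu(J)=\|E_n(J)z\|^2$ on the Galerkin eigenvalues. The mean of $\nu$ is the Rayleigh quotient of $z$. In Example \ref{slow} the whole error arises because a small mass, at a distant spurious eigenvalue, moves this mean. We remove that effect by trimming.

\begin{definition}\label{trim}
Let $m$ be the least number with $\nu((-\infty,m])\ge1/2$. For $r\ge0$ put
\[
\Lambda_n(z,r)=m+\int_{[m-r,m+r]}(t-m)\,d\nu(t).
\]
For $0<\tau<1$, let $\Lambda_n^\tau(z)$ be the value of $\Lambda_n(z,r)$ at the least $r\ge0$ for which $\nu([m-r,m+r])\ge1-\tau^2$.
\end{definition}

For $z\in\cM_n$ these are finite sums over the Galerkin eigenpairs in $\Delta$, which have already been computed.

\begin{lemma}\label{robust}
Let $x,z\in\cL_n$ be unit vectors with $\eta:=\|z-x\|\le1/5$. Put $\mu=\langle A_nx,x\rangle$ and $s=\|(A_n-\mu)x\|$. Then $|m-\mu|\le2s$ and
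\begin{align}
|\Lambda_n(z,r)-\mu|&\le(3s+r\eta)^2/r&&\text{if }r>0,\label{rob1}\\
|\Lambda_n^\tau(z)-\mu|&\le9\tau s&&\text{if }\tau\ge2\eta.\label{rob2}
\end{align}
\end{lemma}
\begin{proof}
Let $c\in\mathbb R$, $h\ge0$ and $J=\{t:|t-c|\ge h\}$. Then
\begin{equation}\label{cheb}
h\big(\nu(J)^{1/2}-\eta\big)\le h\|E_n(J)x\|\le\|(A_n-c)x\|.
\end{equation}
If $c=\mu$ and $h=|m-\mu|$, then $J$ contains $(-\infty,m]$ or $[m,\infty)$, so $\nu(J)\ge1/2$. Since $2^{-1/2}-1/5>1/2$, we obtain $|m-\mu|\le2s$. With $T=A_n-m$, it follows that $\|Tx\|\le3s$.

Put $W=E_n([m-r,m+r])$ and $y=z-x$. Then
\begin{align*}
\Lambda_n(z,r)-\mu&=\langle TWz,z\rangle-\langle Tx,x\rangle\\
&=-\langle Tx,(I-W)x\rangle+2\operatorname{Re}\langle WTx,y\rangle+\langle TWy,y\rangle.
\end{align*}
As $\|TW\|\le r$, we deduce that
\begin{equation}\label{three}
|\Lambda_n(z,r)-\mu|\le3s\|(I-W)x\|+6s\eta+r\eta^2.
\end{equation}
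For $r>0$ we have $\|(I-W)x\|\le3s/r$, which proves \eqref{rob1}.

Now let $r$ be the radius which defines $\Lambda_n^\tau(z)$. Then $\|(I-W)x\|\le\tau+\eta$. By minimality of $r$, the set $\{t:|t-m|\ge r\}$ has measure at least $\tau^2$. So \eqref{cheb} gives $r\eta\le r(\tau-\eta)\le3s$. The right side of \eqref{three} is then at most $3s\tau+12s\eta\le9\tau s$.
\end{proof}

\begin{theorem}\label{main}
Let $\cM_n$ be as in Definition \ref{level}, and let $1\le j\le d$.
\begin{enumerate}
\item[(i)] For each $\tau\in(0,1)$ and all sufficiently large $n$,
\[
|\Lambda_n^\tau(z_{n,j})-\lambda_j|\le10\lambda_j^{3/2}\,\tau\,\eps_n(\lambda_j).
\]
\item[(ii)] If $(\rho_n)$ is positive and non-increasing, and $\eps_n=\cO(\rho_n)$, then
\[
\hat\delta_\fa(\cM_n,\cL(\Delta))=\cO(\rho_{k_n})\quad\text{and}\quad|\Lambda_n(z_{n,j},\rho_n/\rho_{k_n})-\lambda_j|=\cO(\rho_{k_n}\rho_n).
\]
\end{enumerate}
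Assertion {\rm(i)} holds more generally for any $\cM_n\subset\cL_n(\Delta)$ with $\hat\delta_\fa(\cM_n,\cL(\Delta))\to0$, and so for the subspaces of \cite[Theorem 4.3]{S}.
\end{theorem}
\begin{proof}
Write $\lambda=\lambda_j$ and $\eta_n=\hat\delta_\fa(\cM_n,\cL(\Delta))$. For the subspaces of Definition \ref{level}, $\eta_n\to0$ by Theorem \ref{spaces}. Lemma \ref{ritz} provides unit vectors $u_n\in\ker(A-\lambda)$ with $\|z_{n,j}-u_n\|=\cO(\eta_n)$. We apply Lemma \ref{robust} to
\[
z=z_{n,j}\qquad\text{and}\qquad x=R_nu_n/\|R_nu_n\|.
\]
By Lemma \ref{residual}, we have $\|R_nu_n\|\to1$ and $\eta=\cO(\eta_n+\eps_n)$. The Rayleigh quotient minimises the residual, so the same lemma gives
\[
s\le\|(A_n-\lambda)x\|\le(1+o(1))\lambda^{3/2}\eps_n(\lambda),\qquad|\mu-\lambda|\le(1+o(1))\lambda^2\eps_n(\lambda)^2.
\]
Eventually $\eta\le\min\{1/5,\tau/2\}$, and (i) follows from \eqref{rob2}.

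In (ii), Theorem \ref{spaces} and the inequality $k_n\le n$ show that $\eta_n$ and $\eta$ are $\cO(\rho_{k_n})$. With $r=\rho_n/\rho_{k_n}$ we get $3s+r\eta=\cO(\rho_n)$. Hence the right side of \eqref{rob1} is $\cO(\rho_{k_n}\rho_n)$. Since $|\mu-\lambda|=\cO(\rho_n^2)$, the proof is complete.
\end{proof}

\begin{remark}
It is classical that some Galerkin eigenvalue lies within $\cO(\eps_n(\lambda_j))$ of $\lambda_j$. The difficulty is to recognise it among the spurious ones. The estimate $|m-\mu|\le2s$ shows that the median $m$ associated with $z_{n,j}$ is such an eigenvalue, and this choice involves no parameter.
\end{remark}

\section{Optimality}

In this section $\cH=\ell^2(\mathbb N)$ and $\cL_n=\Span\{e_1,\dots,e_n\}$. A \emph{method} is a sequence of maps, of which the $n$th takes the matrix $A_n$ to a number $\hat\lambda_n$ and a one-dimensional subspace $\cN_n\subset\cH$. The maps need not be continuous or computable. Since $A_n$ contains all the coarser matrices, this covers the procedures above when $d=1$. It also covers those of \cite{HS,S} with any reference space $\cL_k$, $k\le n$.

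It is convenient to undo the shift and take $\Delta=[-1/2,1/2]$. Our operators will satisfy $\|A\|\le2$, and $\|\cdot\|_\fa$ is the form norm of $A+3$.

Choose basis vectors $f_1,g_1,f_2,g_2,\dots$, distinct from each other and from $e_1$. Choose real numbers $\alpha_j,\beta_j,p_j,q_j$, with $p_j\ne0$, and put
\[
D_j=\begin{pmatrix}\alpha_j&1\\1&\beta_j\end{pmatrix},\qquad c_j=p_jf_j+q_jg_j,\qquad c=\sum_jc_j.
\]
We require that
\begin{equation}\label{small}
|\alpha_j|,|\beta_j|\le1/8\qquad\text{and}\qquad\|c\|\le1/16.
\end{equation}
Let $D$ act on $e_1^\perp$ as $D_j$ on each $\Span\{f_j,g_j\}$, and as the identity on the remaining basis vectors. We denote by $\cC$ the class of all the operators
\[
A=\begin{pmatrix}0&c^*\\c&D\end{pmatrix}\quad\text{on}\quad\Span\{e_1\}\oplus e_1^\perp.
\]
The matrix $A_n$ does not depend on $q_j$ unless $g_j\in\cL_n$. For $0\le j\le\infty$ and $t\in\Delta$, set
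\[
w_j(t)=t+\sum_{i\le j}\langle(D_i-t)^{-1}c_i,c_i\rangle.
\]

\begin{lemma}\label{schur}
Let $A\in\cC$. On $\Delta$ we have $\|(D-t)^{-1}\|\le3$ and $1\le w_j'\le2$. Each $w_j$ has a unique zero $\lambda^{(j)}\in\Delta$, and $|\lambda^{(j)}|\le1/64$. The set $\sigma(A)\cap\Delta$ consists of the simple eigenvalue $\lambda=\lambda^{(\infty)}$, with eigenvector $u=e_1-(D-\lambda)^{-1}c$. Finally,
\begin{equation}\label{tail}
|\lambda-\lambda^{(j)}|\le3\sum_{i>j}\|c_i\|^2\qquad\text{and}\qquad0<\eps_n\le3\|(I-P_n)u\|.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{small}, $\sigma(D)\subset\{t:7/8\le|t|\le9/8\}$. This gives the resolvent bound and $\|A\|\le2$. We have $w_j'(t)=1+\sum_{i\le j}\|(D_i-t)^{-1}c_i\|^2$ and $|w_j(0)|\le3/256$, from which the claims about $w_j$ follow. The Schur complement of $D-t$ in $A-t$ is $-w_\infty(t)$, and this identifies $\sigma(A)\cap\Delta$ and $u$. The first estimate in \eqref{tail} follows from $|\lambda-\lambda^{(j)}|\le|w_\infty(\lambda^{(j)})|$. For the second, note that $u$ has infinite support, that $\|u\|\ge1$, and that $\|\cdot\|\le\|\cdot\|_\fa\le3\|\cdot\|$.
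\end{proof}

Our first lower bound shows that the order in Theorem \ref{main}(i) is exact. The constant there may be made as small as we please, but it cannot be made to tend to zero.

\begin{theorem}\label{lower1}
For every method there is an $A\in\cC$ with
\[
\limsup_{n\to\infty}\frac{|\hat\lambda_n-\lambda|}{\eps_n}>0.
\]
\end{theorem}
\begin{proof}
Suppose that a method has error $o(\eps_n)$ for every $A\in\cC$. Put $f_j=e_{2j}$, $g_j=e_{2j+1}$ and $h_j=16^{-j}$. We choose the other parameters in stages. At the start of a stage, those with $j\le N$ have been fixed and a number $\theta>0$ is given. Initially $N=0$ and $\theta=1/64$. Each stage, in either its provisional or its final form, will add at most $2\theta^2$ to $\|c\|^2$, and $\theta$ will then be at least halved. So $\|c\|\le1/16$ throughout.

For all $j>N$, provisionally set
\[
\alpha_j=\lambda^{(N)}+h_j,\qquad\beta_j=\lambda^{(N)},\qquad p_j=\theta h_j,\qquad q_j=0.
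\]
This defines an operator in $\cC$. For $j>N$ we have $(D_j-\lambda^{(N)})^{-1}c_j=p_jg_j\perp c_j$. Hence $\lambda^{(j)}=\lambda^{(N)}$ for $N\le j\le\infty$, and \eqref{tail} gives $\eps_{2j}\le4\theta h_j$ for $j>N$. By our supposition there is an $M>N$ with
\begin{equation}\label{commit}
|\hat\lambda_{2M}-\lambda^{(N)}|\le\kappa:=\theta^2h_M/8.
\end{equation}

We keep all parameters with $j\le M$, except for $q_M$. This fixes $A_{2M}$, and hence $\hat\lambda_{2M}$. Write $h=h_M$. The function
\[
\xi\mapsto w_{M-1}(\lambda^{(N)}-\xi)+\frac{\theta^2h^2}{h+\xi}
\]
is positive at $0$ and negative at $\theta^2h$. Let $\xi$ be a zero between these points. Since $w_{M-1}'\le2$, we have $2\xi\ge\theta^2h^2/(h+\xi)\ge\theta^2h/2$, that is, $\xi\ge2\kappa$. Set $q_M=\theta h/(h+\xi)\le\theta$. Then
\[
(D_M-\lambda^{(N)}+\xi)q_Mf_M=c_M,
\]
and so $w_M(\lambda^{(N)}-\xi)=w_{M-1}(\lambda^{(N)}-\xi)+p_Mq_M=0$. Thus $\lambda^{(M)}=\lambda^{(N)}-\xi$. In view of \eqref{commit},
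\begin{equation}\label{switch}
|\hat\lambda_{2M}-\lambda^{(M)}|\ge\kappa\qquad\text{and}\qquad(D_M-\lambda^{(M)})^{-1}c_M\perp g_M.
\end{equation}
The next stage starts with $M$ and $\kappa^2$ in place of $N$ and $\theta$.

Let $A\in\cC$ be the operator obtained after all the stages, and let $M$ and $\kappa$ belong to any one of them. Then $\sum_{j>M}\|c_j\|^2\le3\kappa^4$, so $|\lambda-\lambda^{(M)}|\le9\kappa^4$. By \eqref{switch} and the resolvent identity, $|\langle u,g_M\rangle|\le81\kappa^4$. The rest of $(I-P_{2M})u$ has norm at most $3\sqrt3\,\kappa^2$. Therefore, with an absolute constant $C$,
\[
\eps_{2M}\le C\kappa^2\qquad\text{while}\qquad|\hat\lambda_{2M}-\lambda|\ge\kappa-9\kappa^4.
\]
Along the stages $M\to\infty$ and $\kappa\to0$. The error for $A$ is therefore not $o(\eps_n)$, a contradiction.
\end{proof}

In particular, no method has error $\cO(\eps_n^2)$ on all of $\cC$. Nor does any have error $\cO(\eps_{k_n}\eps_n)$, which is why a rate has to be supplied in Theorem \ref{main}(ii). We now show that both estimates there are sharp. In the next theorem the method is allowed to depend on $(\rho_n)$ and $(\ell_n)$.

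\begin{theorem}\label{lower2}
Let $(\rho_n)$ be a positive non-increasing null sequence. Let $(\ell_n)$ be a non-decreasing unbounded sequence of integers with $\ell_n<n$. For every method there is an $A\in\cC$ with $\eps_n=\cO(\rho_n)$ and $k_n\ge\ell_n$ for all $n$, such that
\[
\limsup_{n\to\infty}\frac{\hat\delta(\cN_n,\cL(\Delta))}{\rho_{\ell_n}}>0\qquad\text{and}\qquad\limsup_{n\to\infty}\frac{|\hat\lambda_n-\lambda|}{\rho_{\ell_n}\rho_n}>0.
\]
\end{theorem}
\begin{proof}
We choose $n_1<n_2<\cdots$ and write $l_j=\ell_{n_j}$, $p_j=\rho_{n_j}$ and $\theta_j=\rho_{l_j}\ge p_j$. By taking the $n_j$ sparse enough we ensure that
\[
l_1\ge1,\qquad\theta_1\le1/64,\qquad l_{j+1}>n_j,\qquad\theta_{j+1}\le p_j/8.
\]
Put $f_j=e_{l_j+1}$ and $g_j=e_{n_j+1}$. Recursively, we set $\alpha_j=\beta_j=\lambda^{(j-1)}$ and select $q_j\in\{-\theta_j,0,\theta_j\}$. Whatever the selection, $\sum_{i\ge j}\|c_i\|^2\le3\theta_j^2$, so \eqref{small} holds.

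The matrix $A_{n_j}$, and with it the output $(\hat\lambda_{n_j},\cN_{n_j})$, is determined before $q_j$ is selected. Let $\zeta_j=\langle y,f_j\rangle$, where $y\in\cN_{n_j}$ and $\langle y,e_1\rangle=1$. If there is no such $y$, let $\zeta_j=0$. We have
\begin{equation}\label{swap}
(D_j-\lambda^{(j-1)})^{-1}c_j=q_jf_j+p_jg_j,
\end{equation}
and hence $w_j(\lambda^{(j-1)})=2p_jq_j$. It follows that $\lambda^{(j-1)}-\lambda^{(j)}$ lies between $p_jq_j$ and $2p_jq_j$. The three possible values of $\lambda^{(j)}$ are therefore at least $p_j\theta_j$ apart. Each of the inequalities
\begin{equation}\label{miss}
|\hat\lambda_{n_j}-\lambda^{(j)}|\ge p_j\theta_j/2,\qquad|\zeta_j+q_j|\ge\theta_j/2
\end{equation}
thus fails for at most one value of $q_j$. We select a value for which both hold. This defines $A$.

By \eqref{tail}, $|\lambda-\lambda^{(j)}|\le9\theta_{j+1}^2\le p_j\theta_j/4$. Hence $|\hat\lambda_{n_j}-\lambda|\ge p_j\theta_j/4$, which is the eigenvalue bound. Also $|\lambda-\lambda^{(j-1)}|\le3p_j\theta_j$, so \eqref{swap} and the resolvent identity give
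\begin{equation}\label{coords}
\langle u,f_j\rangle=-q_j+\cO(p_j\theta_j^2),\qquad\langle u,g_j\rangle=-p_j+\cO(p_j\theta_j^2).
\end{equation}
If $\dist(u,\cN_{n_j})$ were $o(\theta_j)$, then, since $\langle u,e_1\rangle=1$, we would have $\zeta_j=-q_j+o(\theta_j)$. This contradicts \eqref{miss}, and the eigenvector bound follows.

It remains to check $\eps_n$ and $k_n$. If $f_j\notin\cL_n$ then $\theta_j\le\rho_n$, and if $g_j\notin\cL_n$ then $p_j\le\rho_n$. Both $\theta_j$ and $p_j$ decrease by a factor of at least $8$ at each step. So \eqref{tail} and \eqref{coords} yield $\eps_n=\cO(\rho_n)$.

The matrix $A_n$ is within $1/8$, in norm, of the matrix obtained by setting every $\alpha_j,\beta_j,p_j,q_j$ to zero. The latter has spectrum in $\{-1,0,1\}$. Its kernel is $\Span\{e_1,f_j\}$ if $l_j<n\le n_j$ for some $j$, and is $\Span\{e_1\}$ otherwise. In the second case $\dim\cL_n(\Delta)=1$ and $k_n=n$. In the first case $\dim\cL_n(\Delta)=2$ and $\|A_nf_j\|\le1/8$, whence $\|f_j-Q_nf_j\|\le1/4$. As $P_{l_j}f_j=0$, we obtain
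\[
\|P_{l_j}Q_nf_j\|\le1/4\le\|Q_nf_j\|/3.
\]
Thus $\gamma_2(l_j,n)\le1/9$, and $k_n\ge l_j\ge\ell_n$.
\end{proof}

\begin{corollary}\label{norate}
Let $(\rho_n)$ be as above and let $(t_n)$ be any positive null sequence. For every method there is an $A\in\cC$ with $\eps_n=\cO(\rho_n)$, for which the eigenvector error is not $\cO(t_n)$ and the eigenvalue error is not $\cO(t_n\rho_n)$.
\end{corollary}
\begin{proof}
Let $\ell_n$ grow so slowly that $t_n=o(\rho_{\ell_n})$.
\end{proof}

\begin{remark}
Semi-boundedness cannot be dropped from our results. Let $A_\vartheta=-i\,d/dx$ in $L^2(0,1)$, with $u(1)=e^{i\vartheta}u(0)$. The functional $u\mapsto u(0)$ on $\Dom(A_\vartheta)$ is unbounded in the norm of $\Dom(|A_\vartheta|^{1/2})$, so its kernel $H^1_0(0,1)$ is dense in that space. Piecewise linear functions vanishing at $0$ and $1$ therefore give form-dense trial spaces for every $\vartheta$. The Galerkin matrices do not depend on $\vartheta$, whereas $\sigma(A_\vartheta)=\vartheta+2\pi\mathbb Z$.
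\end{remark}

\section{Superconvergence}

We return to the setting of Section 2. By Corollary \ref{norate}, superconvergence requires some link between the operator and the trial spaces. The following one suffices.

\begin{definition}\label{uniform}
The sequence $(\cL_n)$ is \emph{uniformly dense} for $A$ if
\[
\omega(p):=\sup_{k\in\mathbb N}\ \sup_{v\in\cL_k,\ \|v\|\le1}\dist_\fa(A^{-1}v,\cL_{k+p})\to0\qquad\text{as }p\to\infty.
\]
\end{definition}

For each fixed $k$ the inner supremum tends to zero automatically, so only uniformity in $k$ is being assumed. The condition concerns the coercive problem $Au=v$. It does not involve $\Delta$, and it does not prevent spectral pollution. Our procedures are unaffected by a common shift of $A$ and $\Delta$, so it is enough to verify the condition for one shift.

\begin{lemma}\label{unifconv}
If $(\cL_n)$ is uniformly dense, then $\sup_k\|(Q_{k+p}-E)P_k\|\to0$ as $p\to\infty$.
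\end{lemma}
\begin{proof}
Fix a sequence $n_j\to\infty$. Call a sequence $(v_j)$ in the unit ball of $\cH$ \emph{coarse} if there are indices $l_j$ with $n_j-l_j\to\infty$ and $\dist(v_j,\cL_{l_j})\to0$. It suffices to prove that $(Q_{n_j}-E)v_j\to0$ for every coarse sequence.

Replacing $v_j$ by $P_{l_j}v_j$ and using \eqref{cea}, we find that
\[
\|(B-B_{n_j})v_j\|\le\omega(n_j-l_j)+2\dist(v_j,\cL_{l_j})\to0.
\]
Put $l_j'=\lfloor(l_j+n_j)/2\rfloor$. Then $n_j-l_j'\to\infty$ and
\[
\dist(Bv_j,\cL_{l_j'})\le\omega(l_j'-l_j)+\dist(v_j,\cL_{l_j})\to0.
\]
So $(Bv_j)$ is also coarse. By induction, $(B-B_{n_j})B^iv_j\to0$ for every $i\ge0$, and Lemma \ref{strong} applies.
\end{proof}

\begin{theorem}\label{super}
Let $(\cL_n)$ be uniformly dense. Then $n-k_n$ is bounded, and
\begin{equation}\label{count}
d=\#\{j:\gamma_j(\lceil n/2\rceil,n)>1/2\}\qquad\text{for all large }n.
\end{equation}
Suppose also that $\eps_n=\cO(\rho_n)$, where $(\rho_n)$ is positive and non-increasing and $\rho_n/\rho_{n+1}$ is bounded. Then
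\[
\hat\delta_\fa(\cM_n,\cL(\Delta))=\cO(\rho_n)\qquad\text{and}\qquad|\mu_{n,j}-\lambda_j|=\cO(\rho_n^2).
\]
\end{theorem}
\begin{proof}
By Lemma \ref{unifconv} and \eqref{weyl}, there is a $p$ with $\gamma_{d+1}(n-p,n)\le1/2$ for all $n>p$. Hence $k_n\ge n-p$. The same two results show that $Q_nP_{\lceil n/2\rceil}Q_n-EP_{\lceil n/2\rceil}E\to0$ in norm. Since $E$ has finite rank, $EP_{\lceil n/2\rceil}E\to E$ in norm, and \eqref{count} follows. Finally, $\rho_{k_n}\le\rho_{n-p}=\cO(\rho_n)$, and we apply Theorem \ref{spaces}.
\end{proof}

When \eqref{count} is used in Definition \ref{level}, the algorithm has no input besides $\Delta$ and the matrices. It does not use $d$, $\omega$ or $(\rho_n)$. For nested, uniformly dense trial spaces with $0<\eps_n=\cO(\eps_{n+1})$, it attains the Galerkin rates $\cO(\eps_n)$ and $\cO(\eps_n^2)$.

\begin{remark}
Neither hypothesis of Theorem \ref{super} can be omitted, whatever method is used. For uniform density this is Corollary \ref{norate}. If $\rho_n/\rho_{n+1}$ is unbounded, take $\ell_n=n-1$ in the proof of Theorem \ref{lower2}, and choose the $n_j$ so that $\rho_{n_j-1}/\rho_{n_j}\to\infty$. The eigenvalue error is then not $\cO(\rho_n^2)$. Here $f_j$ and $g_j$ are adjacent, so $(A+3)^{-1}$ is a tridiagonal matrix plus an operator $K$ of finite rank. Thus $\omega(p)\le3\|(I-P_p)K\|\to0$.
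\end{remark}

\section{Examples}

The procedure is as follows. We compute the Galerkin eigenpairs in $\Delta$, and read off $d$ from \eqref{count} if it is not known. We lower $k$ from $n$ until $\gamma_{d+1}(k,n)\le1/2$, keep the $d$ leading eigenvectors, and apply the Galerkin method on their span. Every eigenvalue problem involved is self-adjoint. In each example below, Theorem \ref{super} shows that the result superconverges.

\begin{example}
In $L^2(-\pi,\pi)$ let $A=V+K$, where $V$ is multiplication by a real function of bounded variation. The operator $K$ is self-adjoint and of finite rank, and its range consists of functions of bounded variation. This includes \cite[Example 5.1]{S}. Let $\cL_n$ consist of the trigonometric polynomials of degree at most $2^n$.

Shift so that $A\ge1$ and $V\ge1$. Then $K'=A^{-1}-V^{-1}$ has finite rank, and the $l$th Fourier coefficient of $1/V$ is $\cO(1/|l|)$. Estimating by the Hilbert--Schmidt norm, we have for $p\ge1$
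\[
\|(I-P_{k+p})V^{-1}P_k\|^2\le C\sum_{|i|\le2^k}\ \sum_{|l|>2^{k+p}}|l-i|^{-2}\le C'2^{-p}.
\]
Also $\|(I-P_{k+p})K'\|\le\|(I-P_p)K'\|\to0$, so $(\cL_n)$ is uniformly dense. An eigenfunction with eigenvalue $\lambda\in\Delta$ satisfies $u=-(V-\lambda)^{-1}Ku$, and so has bounded variation. Hence $\eps_n=\cO(2^{-n/2})$ and $|\mu_{n,j}-\lambda_j|=\cO(2^{-n})$.
\end{example}

\begin{example}
Let $\cH=L^2(0,1)\times L^2(0,1)^N$. For $u=(\phi,w)\in H_0^1(0,1)\times L^2(0,1)^N$, let
\[
\fa[u,u]=\int_0^1\big\langle M(x)(\phi',w,\phi)^T,(\phi',w,\phi)^T\big\rangle\,dx.
\]
Here $M$ is a Hermitian matrix which is Lipschitz on $[0,1]$. We write its block corresponding to $(\phi',w)$ as $\left(\begin{smallmatrix}\alpha&\beta^*\\\beta&G\end{smallmatrix}\right)$ and assume that $\alpha>0$. The form is then closed and semi-bounded, and its norm is equivalent to that of $H^1\times L^2$. Put
\[
\Sigma=\bigcup_{x\in[0,1]}\sigma\big(G(x)-\alpha(x)^{-1}\beta(x)\beta(x)^*\big),
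\]
and suppose that $\Delta\cap\Sigma=\varnothing$. The operator of \cite[Example 5.2]{S} is of this type, with $\Sigma=\{1\}$. So is the magnetohydrodynamics operator of \cite[Example 5.3]{S}, with $\Sigma=[7/64,1/4]\cup[3/8,7/8]$. In both cases $\Sigma=\sigma_{\ess}(A)$. Let $\cL_n$ consist of the continuous piecewise linear elements of the form domain on the uniform mesh of size $h=2^{-n}$.

Let $\lambda\notin\Sigma$ and $(A-\lambda)u=f=(f_1,f_2)\in H^1$. Write $M(\phi',w,\phi)^T=(y_1,y_2,y_3)^T$. The equation reads
\[
y_1'=y_3-\lambda\phi-f_1,\qquad y_2-\lambda w=f_2,
\]
so $(y_1,y_2-\lambda w)\in H^1$. Up to a Lipschitz multiple of $\phi$, this vector is the image of $(\phi',w)$ under $\left(\begin{smallmatrix}\alpha&\beta^*\\\beta&G-\lambda\end{smallmatrix}\right)$. That matrix has a Lipschitz inverse because $\lambda\notin\Sigma$. Therefore
\[
\|\phi\|_{H^2}+\|w\|_{H^1}\le C(\|f\|_{H^1}+\|u\|_\fa),
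\]
and interpolation gives
\begin{equation}\label{fem}
\dist_\fa(u,\cL_n)\le C2^{-n}(\|f\|_{H^1}+\|u\|_\fa).
\end{equation}
Shift so that $A\ge1$ and $0\notin\Sigma$. For $f\in\cL_k$ we have the inverse inequality $\|f\|_{H^1}\le C2^k\|f\|$, so \eqref{fem} with $\lambda=0$ yields $\omega(p)=\cO(2^{-p})$. With $f=0$ and $\lambda=\lambda_j$ it yields $\eps_n=\cO(h)$. We conclude that
\[
\hat\delta_\fa(\cM_n,\cL(\Delta))=\cO(h)\qquad\text{and}\qquad|\mu_{n,j}-\lambda_j|=\cO(h^2),
\]
in spite of the heavy pollution displayed in \cite{S}.
\end{example}

\begin{example}
Let $A=-\nabla^2+V$ in $L^2(\mathbb R^N)$, where $N\le3$ and $V\ge1$ is bounded. No periodicity is assumed. Let $\cL_n$ consist of the continuous functions which vanish outside $(-n,n)^N$ and are piecewise linear on a uniform triangulation of size $h=1/n$.

Take $v\in\cL_k$ with $\|v\|\le1$ and put $u=A^{-1}v$, so that $\|u\|_{H^2}\le C$. Let $\chi$ be a smooth cut-off which equals $1$ on $[-k,k]^N$, is supported in $[-k-p,k+p]^N$, and has first and second derivatives of size $\cO(1/p)$. Since $(1-\chi)v=0$,
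\[
\|(1-\chi)u\|_\fa\le\|A(1-\chi)u\|=\|2\nabla\chi\cdot\nabla u+u\nabla^2\chi\|=\cO(1/p).
\]
Interpolating $\chi u$ in $\cL_{k+p}$ adds an error $\cO(1/(k+p))$, so $\omega(p)=\cO(1/p)$. The eigenfunctions of discrete eigenvalues decay exponentially \cite{CT}, so $\eps_n=\cO(h)$. Again $|\mu_{n,j}-\lambda_j|=\cO(h^2)$.
\end{example}

\section{Conclusions}
Spectral pollution can destroy information, so that no processing of the Galerkin matrices recovers the usual rates. The loss is measured by the computable index $k_n$: the optimal rates are $\rho_{k_n}$ for eigenvectors and $\rho_{k_n}\rho_n$ for eigenvalues. When $k_n$ grows slowly, eigenvectors may converge arbitrarily slowly, but trimming still gives the eigenvalues to first order. When the trial spaces are uniformly dense, only boundedly many levels are lost, and in our examples the full Galerkin rates are restored. Our upper bounds are asymptotic and are not enclosures. Our lower bounds concern deterministic methods which see nothing but the Galerkin matrices.

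\begin{thebibliography}{99}

\bibitem{BO} I. Babu\v{s}ka, J. Osborn, Eigenvalue problems, in \emph{Handbook of Numerical Analysis II}, North-Holland, 1991, 641--787.

\bibitem{BCHNS} J. Ben-Artzi, M. J. Colbrook, A. C. Hansen, O. Nevanlinna, M. Seidel, Computing spectra -- On the Solvability Complexity Index hierarchy and towers of algorithms, arXiv:1508.03280.

\bibitem{CEM} E. Canc\`es, V. Ehrlacher, Y. Maday, Non-consistent approximations of self-adjoint eigenproblems: application to the supercell method, arXiv:1205.0331.

\bibitem{CM} M. J. Colbrook, M. Marletta, No spectral invisibility for dissipative barrier truncations in any dimension, arXiv:2607.22120.

\bibitem{CRH} M. J. Colbrook, B. Roman, A. C. Hansen, How to compute spectra with error control, Phys. Rev. Lett. 122 (2019), 250201.

\bibitem{CT} J. M. Combes, L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, Comm. Math. Phys. 34 (1973), 251--270.

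\bibitem{DP} E. B. Davies, M. Plum, Spectral pollution, IMA J. Numer. Anal. 24 (2004), 417--438.

\bibitem{HS} J. Hinchcliffe, M. Strauss, Spectral enclosure and superconvergence for eigenvalues in gaps, arXiv:1401.4066.

\bibitem{LS} M. Levitin, E. Shargorodsky, Spectral pollution and second-order relative spectra for self-adjoint operators, IMA J. Numer. Anal. 24 (2004), 393--416.

\bibitem{LeSe} M. Lewin, \'E. S\'er\'e, Spectral pollution and how to avoid it, arXiv:0812.2153.

\bibitem{LM} G. Lugosi, S. Mendelson, Robust multivariate mean estimation: the optimality of trimmed mean, Ann. Statist. 49 (2021), 393--410.

\bibitem{MSS} H. Mascarenhas, P. A. Santos, M. Seidel, Quasi-banded operators, convolutions with almost periodic or quasi-continuous data, and their approximations, J. Math. Anal. Appl. 418 (2014), 938--963.

\bibitem{Sh} N. Shao, Stabilizing the Rayleigh--Ritz procedure by randomization, arXiv:2604.01037.

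\bibitem{S3} M. Strauss, The second order spectrum and optimal convergence, Math. Comp. 82 (2013), 2305--2325.

\bibitem{S2} M. Strauss, The Galerkin method for perturbed self-adjoint operators and applications, J. Spectr. Theory 4 (2014), 113--151.

\bibitem{S} M. Strauss, A new approach to spectral approximation, arXiv:1403.7120. All references are to the arXiv text.

\end{thebibliography}

\end{document}
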